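\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bounded cells on one side of a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the question, stated by B\'ar\'any, whether every hyperplane
arrangement has a member with at least half of the bounded cells strictly on
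one side of it. We show that the answer is negative in every dimension
$d\ge 7$, and that the best constant valid in all dimensions is $1/4$. For $n$
Gaussian hyperplanes in $\R^d$, the existence of such a member has a sharp
threshold at $n=\pi d^{3/2}/(4\sqrt{3\log d})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the problem}

\subsection{Introduction}
A finite set $\cH$ of distinct affine hyperplanes in $\R^d$ is called an
\emph{arrangement}. It dissects $\R^d$ into relatively open convex sets of
dimensions $0,\ldots,d$, its \emph{cells}. Every cell lies either in a given
hyperplane $H\in\cH$ or in one of the two open half-spaces bounded by $H$.

As an example, take the $d+1$ facet hyperplanes of a simplex. The bounded
cells are the relative interiors of its $2^{d+1}-1$ non-empty faces, and each
of the hyperplanes has $2^d$ of them, just over a half, on one side. In a paper
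on line arrangements, B\'ar\'any~\cite{Barany} states the following question
and leaves it open in higher dimensions.

\begin{quote}
Is there always a hyperplane $H\in\cH$ such that one of the two open
half-spaces bounded by $H$ contains at least half of the bounded cells?
\end{quote}

For full-dimensional cells alone every $H$ would do. The difficulty is that
the cells contained in $H$ belong to neither side, so that $H$ has to split
the remaining cells unevenly enough to make up for this loss.

The total number of bounded cells is well understood. For hyperplanes in
general position it depends only on their number and on $d$, as was shown by
Buck~\cite{Buck}, and arbitrary arrangements were treated by
Zaslavsky~\cite{Zaslavsky}. The structure of the complex formed by the bounded
cells was investigated by Dong~\cite{Dong}. The work closest to ours
is~\cite{Barany}, which studies how unevenly the bounded cells and the
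vertices of a planar arrangement are split by its lines.

Here we answer the question in the negative and determine the constant that
should replace $1/2$. Some side always contains more than a quarter of the
bounded cells, and $1/4$ cannot be increased. We give explicit counterexamples
in all dimensions $d\ge7$, and we locate the number of hyperplanes at which a
Gaussian random arrangement stops being a counterexample. Our results do not
decide the question for the individual dimensions $3\le d\le 6$.

\subsection{Cells and sides}
Let us fix the notation. For $H\in\cH$ write $H^+$ and $H^-$ for the two open
half-spaces bounded by $H$, and put $H^0:=H$. A \emph{cell} is a non-empty set
of the form
\[
\bigcap_{H\in\cH}H^{\sigma(H)},\qquad \sigma:\cH\to\{+,0,-\},
\]
and a \emph{vertex} is a cell consisting of one point. Let $b(\cH)$ be the
number of bounded cells, and let $b^+(H)$, $b^0(H)$, $b^-(H)$ be the numbers of
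those contained in $H^+$, $H$, $H^-$, respectively.

If there is no vertex, then there is no bounded cell. If there is exactly one
vertex, then all hyperplanes pass through it and it is the only bounded cell.
We exclude these two trivial cases and \emph{assume throughout that $\cH$ has
at least two vertices}. In terms of the quantity
\[
\rho(\cH):=\max_{H\in\cH}\frac{\max\{b^+(H),b^-(H)\}}{b(\cH)},
\]
the question is whether $\rho(\cH)\ge 1/2$ for all $\cH$.

An arrangement of $n\ge d+1$ hyperplanes is in \emph{general position} if any
$d$ of them intersect in exactly one point and no $d+1$ of them have a common
point.

\section{Main results}

\subsection{The optimal constant}
We begin with a bound that requires no general position assumption.

\begin{theorem}\label{thm:quarter}
Let $\cH$ be an arrangement in $\R^d$. If $H\in\cH$ misses at least one vertex,
then
\begin{equation}\label{eq:off}
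b^+(H)+b^-(H)\ge b^0(H)+1 .
\end{equation}
Consequently, $\rho(\cH)>1/4$. The constant is best possible: for every
$\eps>0$ and all sufficiently large $d$ there is an arrangement in general
position in $\R^d$ with $\rho(\cH)<1/4+\eps$.
\end{theorem}

The next theorem provides counterexamples in moderate dimensions, with as few
hyperplanes as general position allows.

\begin{theorem}\label{thm:counter}
For every $d\ge 7$ there is an arrangement $\cH$ of $d+3$ hyperplanes in
general position in $\R^d$ with $\rho(\cH)<1/2$. On the other hand, in every
dimension, each arrangement of $d+1$ or $d+2$ hyperplanes in general position
satisfies $\rho(\cH)>1/2$.
\end{theorem}

\begin{remark}\label{rem:seven}
The example for $d=7$ has $10$ hyperplanes and $7423$ bounded cells. Each
hyperplane contains $2815$ of these cells and has $3584$ of them on one side
and $1024$ on the other.
\end{remark}

Inequality~\eqref{eq:off} and the lower bound are proved in
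Section~\ref{sec:lower}. The optimality of $1/4$ will be a consequence of
Corollary~\ref{cor:min}. The examples of Theorem~\ref{thm:counter} are
described in Section~\ref{sec:gale} and verified in Section~\ref{sec:counter}.

\subsection{Exact formulas in general position}
Let $\cH$ consist of $n$ hyperplanes in general position in $\R^d$. Exactly
$\binom{n-1}{d}$ vertices lie outside a given $H\in\cH$. Denote by $v^\pm(H)$
the number of vertices in $H^\pm$, and define the \emph{relative discrepancy}
of $H$ by
\[
D(H):=\frac{v^+(H)-v^-(H)}{\binom{n-1}{d}} .
\]
With $(x)_j:=x(x-1)\cdots(x-j+1)$, put
\[
\kappa_{n,d}:=\sum_{j=1}^d\frac{1}{2^j}\,\frac{(d)_j}{(n-1)_j}.
\]
Keeping only the first term, or using $(d)_j/(n-1)_j\le (d/(n-1))^j$, we get
\begin{equation}\label{eq:kappa}
\frac{d}{2n}\le \kappa_{n,d}\le \frac{d}{2(n-1)-d}.
\end{equation}
The distribution of the bounded cells between the two sides of $H$ is
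determined by that of the vertices.

\begin{proposition}\label{prop:formula}
Let $\cH$ be an arrangement of $n$ hyperplanes in general position in $\R^d$.
Then, for every $H\in\cH$,
\begin{equation}\label{eq:formula}
b^\pm(H)=2^d\,v^\pm(H),\qquad
b^0(H)=\sum_{j=1}^d2^{d-j}\binom{n-1-j}{d-j}
=2^d\binom{n-1}{d}\kappa_{n,d}.
\end{equation}
\end{proposition}

The proof is given in Section~\ref{sec:formula}. We record the consequences
that will be used below.

\begin{corollary}\label{cor:criterion}
In the setting of Proposition~\ref{prop:formula} we have
\begin{equation}\label{eq:share}
\frac{b^\pm(H)}{b(\cH)}=\frac{1\pm D(H)}{2(1+\kappa_{n,d})}.
\end{equation}
In particular, $\rho(\cH)<1/2$ if and only if $|D(H)|<\kappa_{n,d}$ for all
$H\in\cH$. Moreover,
\begin{equation}\label{eq:gplower}
\rho(\cH)\ge \frac12-\frac{d}{4(n-1)}.
\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{eq:formula} we have $b^\pm(H)=2^{d-1}\binom{n-1}{d}(1\pm D(H))$ and
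$b(\cH)=2^d\binom{n-1}{d}(1+\kappa_{n,d})$. This gives~\eqref{eq:share} and the
criterion. It also gives $\rho(\cH)\ge 1/(2+2\kappa_{n,d})$, and
\eqref{eq:gplower} follows from the upper bound in~\eqref{eq:kappa}.
\end{proof}

\subsection{Gaussian arrangements}
Let $X_1,X_2,\ldots$ be independent standard Gaussian vectors in $\R^{d+1}$.
The \emph{Gaussian arrangement} $\cG_{n,d}$ consists of the hyperplanes
\[
H_i:=\{x\in\R^d:\langle X_i,(x,1)\rangle=0\},\qquad i=1,\ldots,n,
\]
where $H_i^+$ is the side on which the scalar product is positive. For
$n\ge d+1$ it is a.s.\ in general position. In the following statements $n$
depends on $d$, and $d\to\infty$.

\begin{theorem}\label{thm:proportional}
Suppose that $d/n\to\alpha\in(0,1)$. Then
\[
\max_{1\le i\le n}\ \max_{\sigma\in\{+,-\}}
\left|\frac{b^\sigma(H_i)}{b(\cG_{n,d})}-\frac{2-\alpha}{4}\right|
\longrightarrow 0\qquad\text{in probability}.
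\]
\end{theorem}

Thus, in this regime a typical arrangement is a counterexample. It is even
asymptotically extremal.

\begin{corollary}\label{cor:min}
Let $\rho_{n,d}$ be the minimum of $\rho(\cH)$ over all arrangements of $n$
hyperplanes in general position in $\R^d$. If $d/n\to\alpha\in(0,1)$, then
$\rho_{n,d}\to(2-\alpha)/4$.
\end{corollary}

\begin{proof}
The lower bound is~\eqref{eq:gplower}, and the upper bound follows from
Theorem~\ref{thm:proportional}.
\end{proof}

Taking $n=\lceil d/\alpha\rceil$ with $\alpha$ close to $1$, we obtain the last
assertion of Theorem~\ref{thm:quarter}.

When $n/d$ grows, the proportion of cells lost in a hyperplane decreases, and
eventually the discrepancy makes up for it. The next theorem says when this
happens.

\begin{theorem}\label{thm:threshold}
Fix $\eps\in(0,1)$ and put
\[
n_*:=\frac{\pi\,d^{3/2}}{4\sqrt{3\log d}}.
\]
Then
\[
\lim_{d\to\infty}\P\Big[\rho(\cG_{n,d})\ge\frac12\Big]=
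\begin{cases}
0,&\text{if }(1+\eps)d\le n\le(1-\eps)n_*,\\
1,&\text{if } n\ge(1+\eps)n_*.
\end{cases}
\]
\end{theorem}

Theorems~\ref{thm:proportional} and~\ref{thm:threshold} are proved together in
Section~\ref{sec:gauss}, using a moment estimate established in
Section~\ref{sec:moment}.

\section{Connection to points on a circle}\label{sec:gale}

Arrangements of $d+3$ hyperplanes in $\R^d$ can be encoded by planar point
configurations. This is a form of Gale duality;
see~\cite[Section~5.6]{Matousek}. We describe the special case that we need.

Let $n=d+3$, and let $p_0,\ldots,p_{n-1}$ be distinct points on the unit
circle, no two of which are antipodal. Any three of them are affinely
independent, and no line through two of them contains the origin. The set
\[
E:=\Big\{y\in\R^n:\ \sum_{i=0}^{n-1}y_i=1,\ \sum_{i=0}^{n-1}y_ip_i=0\Big\}
\]
is therefore an affine space of dimension $d$, which we identify with $\R^d$.
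Put
\begin{equation}\label{eq:gale}
H_i:=\{y\in E:y_i=0\},\qquad H_i^-:=\{y\in E:y_i<0\}.
\end{equation}

\begin{lemma}\label{lem:gale}
The sets $H_0,\ldots,H_{n-1}$ form an arrangement in general position. The
number $v^-(H_i)$ equals the number of pairs $\{j,k\}$ for which $p_i$ lies in
the interior of the shorter arc between $p_j$ and $p_k$.
\end{lemma}

\begin{proof}
For every triple $\{i,j,k\}$ there is exactly one $y\in E$ whose other $d$
coordinates vanish. Its coordinates $y_i,y_j,y_k$ are the barycentric
coordinates of the origin with respect to $p_i,p_j,p_k$, and all three are
non-zero. Hence the $H_i$ are distinct hyperplanes of $E$ in general position.
Further, $y_i<0$ if and only if the line through $p_j$ and $p_k$ separates
$p_i$ from the origin. This happens if and only if $p_i$ lies on the shorter
arc between $p_j$ and $p_k$.
\end{proof}

Our counterexamples arise in this way from regular polygons, slightly
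perturbed when $n$ is even.

\section{Proofs}

Sections~\ref{sec:lower}--\ref{sec:counter} contain the deterministic
arguments, and Sections~\ref{sec:moment} and~\ref{sec:gauss} deal with Gaussian
arrangements.

\subsection{The lower bound: Proof of Theorem~\ref{thm:quarter}}
\label{sec:lower}
We match each bounded cell in $H$ with a bounded cell outside $H$. The lemma
that makes this possible is closely related to the purity of the bounded
complex proved in~\cite{Dong}. We give a direct argument.

\begin{lemma}\label{lem:match}
Suppose that $H\in\cH$ misses a vertex $p$. For every bounded cell
$F\subseteq H$ there is a bounded cell $G$ disjoint from $H$ such that
$\dim G=\dim F+1$ and $\overline G\cap H=\overline F$.
\end{lemma}

\begin{proof}
Call a set of hyperplanes independent if their normal vectors are linearly
independent. Let $\cA\subseteq\cH$ be the set of hyperplanes containing $F$, and
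let $L$ be their intersection. Choose an independent set $\cB\subseteq\cH$ of
$d$ hyperplanes through $p$.

The normal of $H$ is not in the span of the normals of $\cA\cap\cB$. Indeed,
$H$ and the members of $\cA\cap\cB$ have a common point, so otherwise $H$ would
contain the intersection of $\cA\cap\cB$, and hence $p$. We can therefore extend
$(\cA\cap\cB)\cup\{H\}$ to a maximal independent subset $\cA'\cup\{H\}$ of
$\cA$, where $H\notin\cA'$. Let $L'$ be the intersection of the hyperplanes in
$\cA'$, with $L'=\R^d$ if $\cA'=\varnothing$. Then
\begin{equation}\label{eq:flat}
\dim L'=\dim L+1,\qquad L'\cap H=L,\qquad
\cB\subseteq\cA'\cup(\cH\setminus\cA).
\end{equation}

Let $P$ be the set of points of $L'$ that lie on the same open side as $F$ of
every hyperplane in $\cH\setminus\cA$. It is convex and open in $L'$, and
$P\cap H=F$. Put $G^\pm:=P\cap H^\pm$. Every hyperplane in $\cA$ either contains
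$L'$ or meets it in $L$. Hence $G^+$ and $G^-$ are cells. Both have dimension
$\dim F+1$, and their closures meet $H$ in $\overline F$. It remains to show
that one of them is bounded.

Suppose that both are unbounded, and let $w^\pm\ne0$ be the direction of a ray
in $G^\pm$. Both vectors belong to the recession cone $R$ of $\overline P$. Let
$u$ be a normal of $H$ pointing into $H^+$. Since $F=P\cap H$ is bounded and
non-empty, $R$ contains no non-zero vector orthogonal to $u$. Thus
$\langle u,w^+\rangle>0>\langle u,w^-\rangle$. After rescaling, we may assume
that $w^++w^-$ is orthogonal to $u$. This vector lies in $R$, so it is zero.
Consequently, $\overline P$ contains a whole line with direction $w^+$. This
direction is parallel to all hyperplanes in $\cA'\cup(\cH\setminus\cA)$.
By~\eqref{eq:flat} it is parallel to all $d$ hyperplanes of $\cB$, which
contradicts their independence.
\end{proof}

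\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
The cell $G$ in Lemma~\ref{lem:match} determines $F$, and it is different from
the vertex $\{p\}$ because $\dim G\ge1$. This proves~\eqref{eq:off}. Since there
are two vertices, some hyperplane $H\in\cH$ through the first one misses the
second. For this hyperplane,
\[
b(\cH)\le 2\big(b^+(H)+b^-(H)\big)-1\le 4\max\{b^+(H),b^-(H)\}-1,
\]
so that $\rho(\cH)>1/4$. The optimality was deduced from
Corollary~\ref{cor:min}, whose proof does not use the present theorem.
\end{proof}

\subsection{Counting cells by their highest vertex: Proof of
Proposition~\ref{prop:formula}}\label{sec:formula}
We use the classical device of assigning to a cell the vertex at which a
linear function is maximal; see, for example,~\cite{GreeneZaslavsky}. The
function is the distance from $H$.

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $\ell$ be an affine function that vanishes on $H$ and is positive on $H^+$.
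By general position, the line in which $d-1$ hyperplanes of
$\cH\setminus\{H\}$ intersect meets $H$ in exactly one point. Hence $\ell$ is
not constant on such a line. It follows that, for a bounded cell
$C\subseteq H^+$, the maximum of $\ell$ on the polytope $\overline C$ is
attained at a single point, which is a vertex of $\cH$ in $H^+$.

Conversely, fix a vertex $p\in H^+$. We can choose affine coordinates
$t_1,\ldots,t_d$ in which the $d$ hyperplanes through $p$ are $\{t_j=0\}$ and
\[
\ell=\ell(p)-t_1-\ldots-t_d .
\]
The cells having $p$ in their closure correspond bijectively to the $3^d$ sign
vectors of $(t_1,\ldots,t_d)$, and all of them lie in $H^+$. The function
$\ell$ is maximal at $p$ precisely for the $2^d$ cells on which all $t_j$ are
non-negative. These cells are bounded, because they are contained in
$\{t_1,\ldots,t_d\ge0,\ t_1+\ldots+t_d<\ell(p)\}$. Thus $b^+(H)=2^dv^+(H)$, and
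likewise $b^-(H)=2^dv^-(H)$.

In particular, $b(\cH)=2^d\binom{n-1}{d}+b^0(H)$. For $d=1$ we have $b^0(H)=1$.
For $d\ge2$, the cells in $H$ are the cells of an arrangement of $n-1$
hyperplanes in general position in $H\cong\R^{d-1}$. Induction on $d$ now gives
the first expression for $b^0(H)$. The second one follows from
$\binom{n-1-j}{d-j}=\binom{n-1}{d}(d)_j/(n-1)_j$.
\end{proof}

\subsection{Explicit counterexamples: Proof of Theorem~\ref{thm:counter}}
\label{sec:counter}
For $d+3$ hyperplanes, the criterion of Corollary~\ref{cor:criterion} takes a
simple form.

\begin{lemma}\label{lem:three}
An arrangement $\cH$ of $n=d+3$ hyperplanes in general position in $\R^d$
satisfies $\rho(\cH)<1/2$ if and only if $\min\{v^+(H),v^-(H)\}\ge n-2$ for all
$H\in\cH$.
\end{lemma}

\begin{proof}
By~\eqref{eq:formula} and induction on $d$,
\begin{equation}\label{eq:bzero}
b^0(H)=\sum_{i=0}^{d-1}2^i\binom{i+2}{2}=2^d\left(\binom d2+1\right)-1 .
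\end{equation}
Both sides of $H$ contain less than half of the bounded cells if and only if
$2^d|v^+(H)-v^-(H)|<b^0(H)$, that is, $|v^+(H)-v^-(H)|\le\binom d2$. Since
$v^+(H)+v^-(H)=\binom{d+2}{2}=\binom d2+2d+1$, this is equivalent to
$\min\{v^+(H),v^-(H)\}\ge d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n=d+3\ge10$ and $s:=\lfloor n/2\rfloor$. We use the
arrangement~\eqref{eq:gale}, with $p_k$ at an angle equal or close to
$2\pi k/n$. Indices are taken modulo $n$. By Lemma~\ref{lem:gale}, $v^-(H_i)$
is the number of pairs of integers $a,c\ge1$ with $a+c<n$ for which the
counterclockwise arc from $p_{i-a}$ to $p_{i+c}$ is shorter than $\pi$. In all
cases below this forces $a+c\le s$. Hence
$v^-(H_i)\le\binom s2\le\frac12\binom{n-1}{2}$, and so $v^+(H_i)\ge v^-(H_i)$.
By Lemma~\ref{lem:three}, it suffices to arrange that $v^-(H_i)\ge n-2$ for all
$i$.

\medskip\noindent
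\textsc{Case 1:} $n=2s+1$ with $s\ge5$. Take the regular $n$-gon. All pairs
with $a+c\le s$ count, so $v^-(H_i)=\binom s2\ge 2s-1=n-2$.

\medskip\noindent
\textsc{Case 2:} $n=2s$ with $s\ge6$. Move the vertices of the regular $n$-gon
slightly along the circle so that no two are antipodal. All pairs with
$a+c\le s-1$ count, so $v^-(H_i)\ge\binom{s-1}{2}\ge 2s-2=n-2$.

\medskip\noindent
\textsc{Case 3:} $n=10$. Place $p_k$ at the angle $\pi k/5+(-1)^k\delta$, where
$\delta>0$ is small. The six pairs with $a+c\le4$ count. For $a+c=5$, the arc
has length $\pi-2\delta$ if $i-a$ is even and $\pi+2\delta$ otherwise. Exactly
two of the values $a=1,2,3,4$ make $i-a$ even. Thus $v^-(H_i)=8=n-2$ and
$v^+(H_i)=28$. Together with~\eqref{eq:formula} and~\eqref{eq:bzero}, this also
gives the numbers in Remark~\ref{rem:seven}.

\medskip
We turn to the second assertion. By~\eqref{eq:off} and~\eqref{eq:formula}, it is
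enough to find $H\in\cH$ such that all vertices outside $H$ lie on the same
side. For $n=d+1$ every $H$ has this property. Let $n=d+2$, and let
$\ell_1,\ldots,\ell_n$ be affine functions defining the hyperplanes. By general
position, any $d+1$ of them form a basis of the space of affine functions.
After multiplying them by non-zero constants, we therefore have
$\sum_k\ell_k=0$, and $\sum_ka_k\ell_k=1$ for suitable $a_k\in\R$. At the vertex
where all functions except $\ell_i$ and $\ell_j$ vanish, we get
$(a_i-a_j)\ell_i=1$. If $a_i$ is the largest of the $a_k$, then $\ell_i$ is
positive at all vertices where it does not vanish.
\end{proof}

\subsection{Moments of the discrepancy of a Gaussian hyperplane}
\label{sec:moment}
Let $e:=(0,\ldots,0,1)\in\R^{d+1}$, and put
\[
c_i:=\frac{\langle X_i,e\rangle}{|X_i|},\qquad
\varphi(c):=\frac2\pi\arcsin c .
\]
We show that the discrepancy $D(H_i)$ in $\cG_{n,d}$ is close to
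$\varphi(c_i)$, which depends on $H_i$ alone. Write $\|\cdot\|_p$ for the
$L^p$-norm of a random variable and $\Pi_U$ for the orthogonal projection onto
a linear subspace $U$.

We need two classical facts about a uniform point $\theta$ on the unit sphere
of $\R^m$. First, Sheppard's formula states that for unit vectors
$x,y\in\R^m$,
\begin{equation}\label{eq:sheppard}
\E\sgn\big(\langle\theta,x\rangle\langle\theta,y\rangle\big)
=\varphi(\langle x,y\rangle).
\end{equation}
Second, if $\dim U=k$ and $p\in\N$, then the moments of the beta distribution
give
\begin{equation}\label{eq:beta}
\E|\Pi_U\theta|^{2p}=\prod_{j=0}^{p-1}\frac{k+2j}{m+2j}
\le(2p-1)!!\Big(\frac km\Big)^p .
\end{equation}
By rotation invariance, \eqref{eq:beta} also holds for a fixed unit vector
$\theta$ and a uniformly distributed $k$-dimensional subspace $U$.

The first lemma controls the overlap of random sets of indices.

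\begin{lemma}\label{lem:overlap}
Fix $q\in\N$ and $\eta>0$, and let $n\ge(1+\eta)d$ and $d\ge2/\eta$. Let
$B_1,\ldots,B_{2q}$ be independent uniform $d$-element subsets of
$\{1,\ldots,n-1\}$, and put $r:=|B_1\cap(B_2\cup\ldots\cup B_{2q})|$. There are
positive constants $C,\lambda,\mu$, depending only on $q$ and $\eta$, such that
\[
\E r^q\le C\Big(1+\frac{d^2}{n}\Big)^q,\qquad
\P[d-r<\lambda d]\le C\exp(-\mu d).
\]
\end{lemma}

\begin{proof}
We have $r\le\sum_{j=2}^{2q}|B_1\cap B_j|$. The $k$-th factorial moment of each
summand is $(d)_k^2/(n-1)_k\le(d^2/(n-1))^k$ for $k\le d$, and it is zero for
$k>d$. Expressing the $q$-th moment through factorial moments gives the first
bound.

Define $a>0$ by $1-2a=1/(1+\eta/2)$, so that $d/(n-1)\le1-2a$. For a fixed set
$M$ of size $m$, the variable $|M\cap B_j|$ is hypergeometric with mean at most
$(1-2a)m$. By Hoeffding's inequality for sampling without
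replacement~\cite[Section~6]{Hoeffding}, it exceeds its mean by $am$ or more
with probability at most $\exp(-2a^2m)$. Hence $|M\setminus B_j|\ge am$ outside
an event of this probability. Removing $B_2,\ldots,B_{2q}$ from $B_1$ one after
another, we obtain the second bound with $\lambda=a^{2q}$ and $\mu=2a^2\lambda$.
\end{proof}

\begin{lemma}\label{lem:moment}
For all $q\in\N$ and $\eta>0$ there is a constant $C$ such that, whenever
$n\ge(1+\eta)d$, the hyperplanes of $\cG_{n,d}$ satisfy
\[
\|D(H_i)-\varphi(c_i)\|_{2q}\le C\big(n^{-1/2}+d^{-1}\big),
\qquad i=1,\ldots,n .
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $2$, so we may assume that $d\ge2/\eta$. By
symmetry, let $i=n$. Put $\theta:=X_n/|X_n|$ and $c:=c_n=\langle\theta,e\rangle$.
Below, $C$ denotes constants depending only on $q$ and $\eta$.

\medskip\noindent
\textsc{Step 1: Reduction to a single angle.}
For a $d$-element set $B\subseteq\{1,\ldots,n-1\}$, let $u_B$ be a unit vector
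orthogonal to all $X_k$ with $k\in B$. The corresponding vertex $x$ is given by
$(x,1)=u_B/\langle u_B,e\rangle$. Its side with respect to $H_n$ is
\[
s_B:=\sgn\big(\langle u_B,\theta\rangle\langle u_B,e\rangle\big),
\]
which does not depend on the sign of $u_B$. Thus $D(H_n)$ is the average of the
$s_B$. Take $B_1,\ldots,B_{2q}$ as in Lemma~\ref{lem:overlap}, independent of
the Gaussian vectors. Then
\[
\E\big(D(H_n)-\varphi(c)\big)^{2q}
=\E\prod_{j=1}^{2q}\big(s_{B_j}-\varphi(c)\big).
\]
Let $R_j:=B_j\cap\bigcup_{l\ne j}B_l$, and let $L_j$ be the orthogonal
complement of $\{X_k:k\in R_j\}$. Its dimension is a.s.\ $d+1-|R_j|$. Let
$\gamma_j$ be the cosine of the angle between $\Pi_{L_j}\theta$ and
$\Pi_{L_j}e$; both vectors are a.s.\ non-zero.

Condition on the sets $B_j$, on $X_n$, and on all $X_k$ with
$k\in R_1\cup\ldots\cup R_{2q}$. The sets $B_j\setminus R_j$ are disjoint from
each other and from this union. The vector $u_{B_j}$ lies in $L_j$ and is
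orthogonal to the $d-|R_j|$ vectors $\Pi_{L_j}X_k$, $k\in B_j\setminus R_j$,
which are independent and standard Gaussian in $L_j$. Hence the lines spanned
by the $u_{B_j}$ are conditionally independent, and the $j$-th one is uniform
in $L_j$. By~\eqref{eq:sheppard}, the conditional expectation of $s_{B_j}$ is
$\varphi(\gamma_j)$. H\"older's inequality and the symmetry in $j$ now yield
\begin{equation}\label{eq:reduction}
\E\big(D(H_n)-\varphi(c)\big)^{2q}
=\E\prod_{j=1}^{2q}\big(\varphi(\gamma_j)-\varphi(c)\big)
\le\E\big(\varphi(\gamma_1)-\varphi(c)\big)^{2q}.
\end{equation}

The function $\varphi$ is odd and convex on $[0,1]$, with $\varphi(1/2)=1/3$
and $\varphi(1)=1$. It follows that $|\varphi(x)-\varphi(y)|\le2|x-y|$ for
$|x|\le1$ and $|y|\le1/2$. For $|y|>1/2$ we have
$|\varphi(x)-\varphi(y)|\le2\le8y^2$. Since $\|c^2\|_{2q}\le C/d$
by~\eqref{eq:beta}, we conclude from~\eqref{eq:reduction} that
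\begin{equation}\label{eq:lipschitz}
\|D(H_n)-\varphi(c)\|_{2q}\le2\|\gamma_1-c\|_{2q}+C/d .
\end{equation}

\medskip\noindent
\textsc{Step 2: The effect of the projection.}
Write $L:=L_1$, $\gamma:=\gamma_1$, $r:=|R_1|$ and $f:=\Pi_Le/|\Pi_Le|$. From
$\gamma|\Pi_L\theta|=\langle\theta,f\rangle$ we obtain
\[
\gamma-c=\gamma\,(1-|\Pi_L\theta|)+\langle\theta,f-e\rangle .
\]
Moreover,
\[
1-|\Pi_L\theta|\le|\Pi_{L^\perp}\theta|^2,\qquad
|f-e|^2=2(1-|\Pi_Le|)\le2|\Pi_{L^\perp}e|^2 .
\]
Condition on the sets $B_j$ only, and write $\|\cdot\|'_p$ for the conditional
$L^p$-norm. The subspace $L^\perp$ is uniform of dimension $r$ and independent
of $\theta$. Given $L$, the variable $\gamma$ is a coordinate of a uniform point
on the unit sphere of $L$. The Cauchy--Schwarz inequality and~\eqref{eq:beta}
therefore give
\begin{align*}
\|\gamma-c\|'_{2q}
&\le\|\gamma\|'_{4q}\,\big\||\Pi_{L^\perp}\theta|^2\big\|'_{4q}
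+\frac{C}{\sqrt d}\,\big\||\Pi_{L^\perp}e|\big\|'_{2q}\\
&\le\frac{Cr}{d\sqrt{d+1-r}}+\frac{C\sqrt r}{d}.
\end{align*}
If $d-r\ge\lambda d$, the right-hand side is at most $C\sqrt r/d$, because
$r\le d$. Otherwise we use $|\gamma-c|\le2$. Averaging over the sets $B_j$ and
applying Lemma~\ref{lem:overlap}, we arrive at
\[
\E(\gamma-c)^{2q}\le\frac{C}{d^{2q}}\,\E r^q+C\exp(-\mu d)
\le C\big(d^{-2}+n^{-1}\big)^q .
\]
Together with~\eqref{eq:lipschitz}, this proves the lemma.
\end{proof}

\subsection{Gaussian arrangements: Proof of
Theorems~\ref{thm:proportional} and~\ref{thm:threshold}}\label{sec:gauss}
In both theorems there is an $\eta>0$ such that $n\ge(1+\eta)d$ for large $d$.
Put $N:=\lfloor n_*\rfloor$ and $m:=\min\{n,N\}$. For large $d$ we have
$m\le N\le d^{3/2}$. We write $o_{\P}(1)$ for random variables that tend to zero
in probability.

Markov's inequality, a union bound and Lemma~\ref{lem:moment} with $q=7$ give
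\[
\P\Big[\max_{i\le m}|D(H_i)-\varphi(c_i)|>d^{1/8}\big(m^{-1/2}+d^{-1}\big)\Big]
\le Cd^{3/2}d^{-7/4}\longrightarrow0 .
\]
Since $d^{1/8}(m^{-1/2}+d^{-1})\le(d/m)(d^{-1/8}+d^{-3/8})$, it follows that
\begin{equation}\label{eq:approx}
\max_{i\le m}|D(H_i)-\varphi(c_i)|=o_{\P}(1)\,\frac dm .
\end{equation}

The variables $\langle X_i,e\rangle$ are independent and standard normal, so
the largest of their first $N$ absolute values is $(1+o_{\P}(1))\sqrt{2\log N}$.
The exponential tail bounds for the $\chi^2$-distribution show that
$|X_i|=(1+o_{\P}(1))\sqrt d$ uniformly in $i\le N$. As $2\log N\sim3\log d$ and
$\varphi(c)\sim2c/\pi$ for $c\to0$, we get
\begin{equation}\label{eq:max}
\max_{i\le N}|\varphi(c_i)|
=(1+o_{\P}(1))\,\frac2\pi\sqrt{\frac{3\log d}{d}}
=(1+o_{\P}(1))\,\frac{d}{2n_*}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:proportional}]
Here $m=n$ for large $d$. By~\eqref{eq:approx} and~\eqref{eq:max},
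$\max_{i\le n}|D(H_i)|$ tends to zero in probability. By dominated convergence,
\[
\kappa_{n,d}\longrightarrow\sum_{j=1}^\infty\Big(\frac\alpha2\Big)^j
=\frac{\alpha}{2-\alpha}.
\]
The claim follows from~\eqref{eq:share}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose first that $(1+\eps)d\le n\le(1-\eps)n_*$. Then $m=n$, and
\eqref{eq:approx} and~\eqref{eq:max} yield
\[
\max_{i\le n}|D(H_i)|\le\big(1-\eps+o_{\P}(1)\big)\frac{d}{2n}.
\]
By the lower bound in~\eqref{eq:kappa}, this is smaller than $\kappa_{n,d}$ with
probability tending to $1$. On that event $\rho(\cG_{n,d})<1/2$ by
Corollary~\ref{cor:criterion}.

Now suppose that $n\ge(1+\eps)n_*$. Then $m=N$, and the same two estimates give
\[
\max_{i\le N}|D(H_i)|=(1+o_{\P}(1))\,\frac{d}{2n_*}.
\]
On the other hand, the upper bound in~\eqref{eq:kappa} shows that
\[
\kappa_{n,d}\le\frac{1+o(1)}{1+\eps}\cdot\frac{d}{2n_*}.
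\]
With probability tending to $1$, some hyperplane therefore satisfies
$|D(H_i)|>\kappa_{n,d}$, and then $\rho(\cG_{n,d})>1/2$ by~\eqref{eq:share}.
\end{proof}

\end{document}
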